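# Long Range Scattering for the Wave-Schrödinger System with Large Data by a Direct Method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginibre and Velo constructed modified wave operators for the Wave-Schrödinger system in three space dimensions, at the level of $FH^2$, for asymptotic states of any size and any Fourier support. Their proof solves a quasilinear system for an amplitude and a phase. We obtain their result, with the same asymptotic form and the same rates, by one contraction argument for the Schrödinger equation itself. The linear part of the integral equation need not be small, but local conservation of mass shows that its square is.

AMS Classification: Primary 35P25. Secondary 35B40, 35Q40.

Key words: Wave-Schrödinger system, modified wave operators, large data.

## 1. Introduction

This paper gives a new proof of the main result of [4], the third in a series by Ginibre and Velo ([2] [3] [4], called I, II and III below) on the Wave-Schrödinger (WS) system
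$$i\partial_tu=-\tfrac12\Delta u-Au,\qquad \Box A=|u|^2\tag{1.1}$$
in $\mathbb R^{3+1}$, with $u$ complex and $A$ real. The problem is to find solutions whose behaviour as $t\to+\infty$ is prescribed by an asymptotic state $(u_+,A_+,\dot A_+)$. Since $A$ decays only like $t^{-1}$, that behaviour involves a logarithmic phase.

Two methods have been used. The direct one, due to Ozawa [11], subtracts an explicit approximate solution and solves for the difference. It was applied to (1.1) by Shimomura [14] and by Ginibre and Velo [5], for small $u_+$. Large $u_+$ is treated in I–III by splitting $u$ into an unknown amplitude and an unknown phase. In I, the Fourier transform $Fu_+$ must vanish near the unit sphere. That condition is removed in II with the help of a correction term of Shimomura, and III raises the regularity to $FH^2$. The later paper [6] avoids a loss of regularity by a method of Nakanishi [10], in the case $A_+=\dot A_+=0$.

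We show that the direct method suffices for large data. Let $\omega=(-\Delta)^{1/2}$ and $K(t)=\omega^{-1}\sin\omega t$. The wave equation is solved by
$$A=A_0+A_1(|u|^2),\qquad A_0=(\cos\omega t)A_++K(t)\dot A_+,\qquad A_1(f)=\int_t^\infty K(t'-t)f(t')\,dt'.\tag{1.2}$$
The free group factorizes as $U(t)=e^{it\Delta/2}=M(t)D(t)FM(t)$, where $M(t)=e^{ix^2/2t}$, $D(t)=(it)^{-3/2}D_0(t)$ and $D_0(t)f=f(\cdot/t)$. We make the pseudoconformal inversion
$$u(t)=M(t)D(t)\bar v(1/t),\qquad A_0(t)=t^{-1}D_0(t)B_0(1/t).\tag{1.3}$$
The substitution $t'=\nu t$ gives $A_1(|u|^2)(t)=t^{-1}D_0(t)B(|v|^2)(1/t)$, where
$$B(\rho)(t)=\int_1^\infty \nu^{-3}K(\nu-1)D_0(\nu)\rho(t/\nu)\,d\nu .\tag{1.4}$$
The system becomes the following equation, to be solved on an interval $(0,\tau]$:
$$i\partial_tv+\tfrac12\Delta v+t^{-1}\big(B_0+B(|v|^2)\big)v=0 .\tag{1.5}$$

Given an approximate solution $v_a$, put
$$P=B_0+B(|v_a|^2),\qquad L=i\partial_t+\tfrac12\Delta+t^{-1}P,\qquad R=Lv_a .\tag{1.6}$$
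Let $L^{-1}$ be the solution operator with zero data at $t=0$. For $g=v-v_a$, equation (1.5) reads
$$(1-\Gamma)g=N(g)-L^{-1}R,\tag{1.7}$$
where
$$\begin{aligned}\Gamma g&=-L^{-1}\big\{t^{-1}B(2\operatorname{Re}\bar v_ag)\,v_a\big\},\\ N(g)&=-L^{-1}\big\{t^{-1}B(|g|^2)\,v_a+t^{-1}B(2\operatorname{Re}\bar v_ag+|g|^2)\,g\big\}.\end{aligned}$$

The nonlinear part $N$ is small when $\tau$ is small. The natural bound for $\Gamma$ does not improve as $\tau\to0$, which is why the direct method has required small $u_+$. However, $\Gamma g$ depends on $g$ only through the density $2\operatorname{Re}\bar v_ag$. Moreover $\Gamma g$ is the response to a real potential, and real potentials drop out of the continuity equation. The density of $\Gamma g$ is therefore the time integral of a divergence, up to a harmless error. The integration gains a power of $t$, and $B$ absorbs the derivative. This gives
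$$\|\Gamma^2\|=O(\tau^{1/4}),$$
so that $1-\Gamma$ is invertible for data of any size.

The use of local mass conservation in long range scattering is due to Nakanishi [10], and was developed in [6] [7]. There it is combined with commutator estimates for an equation from which a phase has been extracted. Nilpotent structures in the linearized equation have been exploited for local nonlinearities by Banica and Vega [1] and by Shen and Wu [13]. Keeping the real potential in $L$, and controlling $H^2$ through a time derivative, are taken from [4] [5]. The function $v_a$ is that of III, and our estimate of $R$ is a shortened form of the computation made there. What we add is the bound on $\Gamma^2$. With it, the construction needs no unknown phase, no commutator estimate, and no weaker norm for the contraction.

In outline, the result is as follows. The precise statement is Proposition 4.1.

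**Proposition 1.1.** *Let $(u_+,A_+,\dot A_+)$ satisfy the assumptions of III, and let $(u_a,A_a)$ be the asymptotic form defined there. Then for large $T$ the system (1.1) (1.2) has a unique solution on $[T,\infty)$ which approaches $(u_a,A_a)$ in the norms and at the rates of Proposition 4.1 of III.*

One regularity assertion in III needs a correction: $A(t)$ lies in $\dot H^1$, but in general not in $L^2$ (Remark 4.1). No result of I–III is used below.

Section 2 contains the notation and the estimates of $B$ and $B_0$. In Section 3 we solve (1.5) near a general $v_a$ (Proposition 3.1), and then check that the $v_a$ of III qualifies (Proposition 3.2). Section 4 returns to $(u,A)$. The Appendix, which is not needed for the wave operators, recovers the amplitude and the phase of III from $v$.

## 2. Notation and preliminary estimates

We write $\|\cdot\|_r$ for the norm of $L^r(\mathbb R^3)$, and $\delta(r)=3/2-3/r$. The norm of $\dot H^m$ is $\|\omega^m\cdot\|_2$, and $\dot H^1\subset L^6$. When working with (1.5), we take $t\in I=(0,\tau]$ with $\tau\le1$, and we put $\Lambda=1-\ln t$. Constants implied by $\lesssim$ depend only on the parameters and the bounds in the assumptions, never on $t$ or $\tau$.

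We use the Sobolev inequalities, in particular
$$\|\omega^{-1}f\|_2\lesssim\|f\|_{6/5},\qquad \|f\|_\infty^2\lesssim\|\nabla f\|_2\|\Delta f\|_2,\qquad \|fg\|_2\lesssim\|\omega^{3/2-a}f\|_2\|\omega^ag\|_2\tag{2.1}$$
for $0<a<3/2$. We also use the standard product estimates (see e.g. [9])
$$\|fg\|_{H^m}\lesssim\|f\|_{H^m}\|g\|_\infty+\|f\|_\infty\|g\|_{H^m},\qquad \|fg\|_{H^m}\lesssim\|f\|_{H^n}\|g\|_{H^m}\tag{2.2}$$
for $0\le m\le n$, $n>3/2$.

To estimate a function together with its time derivative, we set
$$[f]_E=\|f(t)\|_E+\|t\partial_tf(t)\|_E,\qquad [f]_r=[f]_{L^r}.$$
By the Leibniz rule, every bilinear estimate remains true with brackets in place of norms. A bound in a given norm is understood to include continuity in $t>0$ for that norm. Such continuity passes to products and, by dominated convergence, to all the integrals below.

We call $z$ *admissible* if it is bounded in $L^\infty$ and $t\partial_tz=z'+tz''$, with $z'$ bounded in $L^\infty$ and $z''$ bounded in $L^3$. Admissible functions form an algebra stable under conjugation. By Hölder's inequality they satisfy
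$$[fz]_2\lesssim[f]_2+t\|f\|_6 .\tag{2.3}$$

Fix $\lambda>1$. Let $X$ be the real Banach space of complex functions $g\in\mathcal C(I,H^2)\cap\mathcal C^1(I,L^2)$ with finite norm
$$\|g\|_X=\sup_{t\in I}\,t^{-\lambda}\big([g]_2+t\|\Delta g\|_2\big).$$
By interpolation, for $0\le m\le2$ and $2\le r\le\infty$,
$$\|g\|_{H^m}\lesssim t^{\lambda-m/2}\|g\|_X,\qquad \|g\|_r\lesssim t^{\lambda-\delta(r)/2}\|g\|_X .\tag{2.4}$$

The operator $B$ preserves real functions and gains one derivative.

**Lemma 2.1.** *Let $a+m>-1/2$. If $\|\omega^m\rho\|_2\lesssim t^a$ on $I$, then $\|\omega^{m+1}B(\rho)\|_2\lesssim t^a$ on $I$. In particular, for $a\ge0$,*
$$\|\rho\|_2\lesssim t^a\ \Rightarrow\ \|B(\rho)\|_6\lesssim t^a,\qquad \|\rho\|_{H^1}\lesssim t^a\ \Rightarrow\ \|B(\rho)\|_\infty\lesssim t^a .$$
*The same holds with brackets in place of norms, and with $t^a\Lambda$ in place of $t^a$.*

**Proof.** By (1.4) and scaling,
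$$\|\omega^{m+1}B(\rho)(t)\|_2\le\int_1^\infty\nu^{-m-3/2}\|\omega^m\rho(t/\nu)\|_2\,d\nu .$$
Moreover $t\partial_t$ commutes with $B$, and $\Lambda(t/\nu)\le(1+\ln\nu)\Lambda(t)$. ∎

We turn to the free wave. For some $\gamma\ge1$ we assume
$$\nabla^2A_+,\ \ \nabla\dot A_+,\ \ \nabla^2(x\cdot\nabla A_+),\ \ \nabla(x\cdot\nabla\dot A_+)\in L^1,\tag{2.5}$$
$$x^\alpha A_+\in H^1\cap\dot H^{|\alpha|-\gamma},\qquad x^\alpha\dot A_+\in L^2\cap\dot H^{|\alpha|-1-\gamma}\qquad(|\alpha|\le2).\tag{2.6}$$
For $|\alpha|=2$ it is equivalent to assume (2.6) with $|x|^2$ in place of $x^\alpha$. Indeed $x^\alpha/(1+|x|^2)$ is bounded with bounded gradient, and the interior elliptic estimate on dyadic shells in Fourier space gives
$$\|\omega^{a+2}x^\alpha f\|_2\lesssim\|\omega^{a+2}|x|^2f\|_2+\|\omega^af\|_2\qquad(a\in\mathbb R).$$

The asymptotic form of III contains a cutoff. Let $0<\beta<1$, and let $\chi$ be smooth with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $\chi_t$ be the Fourier multiplier $\chi(t^\beta\xi)$. We take $\chi$ even, so that $\chi_t$ preserves real functions. Put $B_{0L}=\chi_tB_0$ and $B_{0S}=(1-\chi_t)B_0$.

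**Lemma 2.2.** *Assume (2.5) (2.6). Then each of $b=B_0,\ B_{0L},\ B_{0S}$ satisfies*
$$[b]_\infty\lesssim1,\qquad \|\omega^m(t\partial_t)^jb\|_2\lesssim t^{1/2-m}\quad(j=0,1,2,\ \ -\gamma\le m\le1-j).\tag{2.7}$$

**Proof.** Under (1.3), $(-t\partial_t)^jB_0$ corresponds to $(1+t\partial_t+x\cdot\nabla)^jA_0$. This is the free wave with data
$$\big((1+x\cdot\nabla)^jA_+,\ (2+x\cdot\nabla)^j\dot A_+\big).$$
These data are combinations of the $\partial^\alpha(x^\alpha A_+)$ and of the $\partial^\alpha(x^\alpha\dot A_+)$ with $|\alpha|\le j$, so they lie in $\dot H^m\oplus\dot H^{m-1}$. The wave is thus bounded in $\dot H^m$, and scaling gives the second estimate for $B_0$.

For data in $H^\infty$ satisfying (2.5), Kirchhoff's formula can be written
$$A_0(t,x)=\frac1{4\pi}\int_{S^2}\int_t^\infty\big\{(r-2t)\,\partial_r^2A_+(x+re)-t\,\partial_r\dot A_+(x+re)\big\}\,dr\,de .$$
Both $|r-2t|$ and $t$ are at most $r^2/t$. Hence
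$$\|A_0(t)\|_\infty\lesssim t^{-1}\big(\|\nabla^2A_+\|_1+\|\nabla\dot A_+\|_1\big).$$
By mollification this bound, and continuity in $L^\infty$, extend to the above data with $j=0,1$. Thus $[B_0]_\infty\lesssim1$.

Finally, $\chi_t$ and its iterated commutators with $t\partial_t$ are convolutions whose kernels have constant $L^1$ norm. This gives (2.7) for $B_{0L}$ and $B_{0S}$. ∎

## 3. Cauchy problem at zero for the transformed equation

We begin with the operator $L^{-1}$. We use the following classical fact [12, Chapter 6, Theorem 1.5]. If $H$ generates a strongly continuous semigroup and $\Phi(t,y)$ is of class $\mathcal C^1$, then a mild solution of $y'=Hy+\Phi(t,y)$ with initial value in the domain of $H$ is a classical solution.

**Lemma 3.1.** *Let $P$ be real with $[P]_\infty\lesssim1$, and let $[f]_2\le t^{\lambda-1}$ on $I$. Then $Lg=f$ has a unique solution $g=L^{-1}f$ in $X$, and $\|g\|_X\lesssim1$.*

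**Proof.** The potential $V=t^{-1}P$ is real and bounded on compact subintervals of $I$. Hence $L$ has a unitary propagator $\mathcal U(t,t')$ on $L^2$, which gives uniqueness. For $0\le\varepsilon\le t$ put
$$g_\varepsilon(t)=-i\int_\varepsilon^t\mathcal U(t,t')f(t')\,dt' .$$
Then $\|g_\varepsilon\|_2\le t^\lambda$ and $\|g_\varepsilon-g_0\|_2\le\varepsilon^\lambda$. For $\varepsilon>0$, the fact just quoted shows that $g_\varepsilon\in\mathcal C([\varepsilon,\tau],H^2)\cap\mathcal C^1([\varepsilon,\tau],L^2)$. Duhamel's formula for the differentiated equation gives
$$\partial_tg_\varepsilon(t)=-i\,\mathcal U(t,\varepsilon)f(\varepsilon)-i\int_\varepsilon^t\mathcal U(t,t')\big(\partial_tf-(\partial_tV)g_\varepsilon\big)(t')\,dt' .$$
The first term is $O(\varepsilon^{\lambda-1})$ in $L^2$, and the integrand is $O(t'^{\lambda-2})$. Since $\lambda>1$, $\partial_tg_\varepsilon$ converges in $L^2$ as $\varepsilon\to0$, locally uniformly on $I$, and the limit is $O(t^{\lambda-1})$. The same then holds for $\Delta g_\varepsilon=2(f-i\partial_tg_\varepsilon-Vg_\varepsilon)$. So $g=g_0$ is the required solution. ∎

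The next proposition is the main step. It involves no phase and no cutoff.

**Proposition 3.1.** *Let $\lambda>1$ and let $B_0$ be real. Let $v_a\in\mathcal C((0,1],H^2)\cap\mathcal C^1((0,1],L^2)$ be admissible and satisfy, with the notation (1.6),*
$$[v_a]_3\lesssim1,\qquad\|\nabla v_a\|_3\lesssim t^{-1/4},\qquad[P]_\infty\lesssim1,\qquad[R]_2\lesssim t^{\lambda-1}.\tag{3.1}$$
*Then for small $\tau$ the equation (1.5) has a unique solution $v$ on $I$ with $v-v_a\in X$. It satisfies $\|v-v_a\|_X\lesssim1$.*

**Proof.** *Step 1: $\Gamma$ is bounded and $N$ is small.* Let $g,g',g''$ lie in the unit ball of $X$. By (2.3), (2.4) and (3.1),
$$[\bar v_ag]_2\lesssim t^\lambda,\qquad[\bar g'g]_2\lesssim t^{\lambda+1/4},\qquad\|\bar v_ag\|_{H^1}+\|\bar g'g\|_{H^1}\lesssim t^{1/4}.$$
Put $b_1=B(2\operatorname{Re}\bar v_ag)$ and $b_2=B(\operatorname{Re}\bar g'g)$. Lemma 2.1 gives
$$[b_1]_6\lesssim t^\lambda,\qquad[b_2]_6\lesssim t^{\lambda+1/4},\qquad\|b_1\|_\infty+\|b_2\|_\infty\lesssim t^{1/4}.\tag{3.2}$$
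For $i=1,2$ we then have
$$[b_iv_a]_2\le[b_i]_6[v_a]_3\lesssim[b_i]_6,\qquad[b_ig'']_2\le[b_i]_6\|g''\|_3+\|b_i\|_\infty[g'']_2\lesssim t^{\lambda+1/4}.$$
By Lemma 3.1, $\|\Gamma\|\lesssim1$ on $X$. Likewise $N$ is the sum of a bilinear and a trilinear map, evaluated on the diagonal, whose norms are $\lesssim\tau^{1/4}$.

*Step 2: $\Gamma^2$ is small.* Let $g$ be in the range of $\Gamma$, with $\|g\|_X\le1$, and put $\rho=2\operatorname{Re}\bar v_ag$. Since $P$ is real,
$$\partial_t\rho=2\operatorname{Im}(\bar v_aLg+\bar g\,Lv_a)-\nabla\cdot\operatorname{Im}(\bar v_a\nabla g+\bar g\,\nabla v_a).\tag{3.3}$$
By the definition of $\Gamma$, $Lg$ is a real function times $v_a$. Hence $\operatorname{Im}(\bar v_aLg)=0$, and
$$\|\omega^{-1}\partial_t\rho\|_2\lesssim\|g\|_3\|R\|_2+\|v_a\|_\infty\|\nabla g\|_2+\|g\|_6\|\nabla v_a\|_3\lesssim t^{\lambda-3/4}.$$
Also $\|\omega^{-1}\rho\|_2\lesssim\|v_a\|_3\|g\|_2\to0$ as $t\to0$. Integrating from zero, we get $[\omega^{-1}\rho]_2\lesssim t^{\lambda+1/4}$. Lemma 2.1 with $m=-1$ gives $[B(\rho)]_2\lesssim t^{\lambda+1/4}$. By (2.3) and (3.2),
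$$[B(\rho)v_a]_2\lesssim[B(\rho)]_2+t\|B(\rho)\|_6\lesssim t^{\lambda+1/4}.$$
Thus $\|\Gamma g\|_X\lesssim\tau^{1/4}$. Together with Step 1, this proves $\|\Gamma^2\|\lesssim\tau^{1/4}$.

*Step 3: existence.* For small $\tau$, the operator $(1-\Gamma)^{-1}=(1+\Gamma)(1-\Gamma^2)^{-1}$ exists and is bounded uniformly in $\tau$. Equation (1.7) says that $g$ is a fixed point of
$$g\mapsto(1-\Gamma)^{-1}\big(N(g)-L^{-1}R\big).$$
The image of $0$ has norm at most some $C_0\ge1$ independent of $\tau$. On the ball of radius $r\ge1$ the Lipschitz constant is $\lesssim r^2\tau^{1/4}$. For small $\tau$ the map is therefore a contraction of the ball of radius $2C_0$.

*Step 4: uniqueness.* By the same Lipschitz bound, two solutions $v_1,v_2\in v_a+X$ agree on some $(0,\tau']$. Let $y(t)=\sup_{t'\le t}\|(v_1-v_2)(t')\|_2$. For $t\ge\tau'$, the $L^2$ estimate and Lemma 2.1 give
$$y(t)\le\int_{\tau'}^t\|B(|v_1|^2-|v_2|^2)\|_6\|v_2\|_3\,\frac{dt'}{t'}\le C\int_{\tau'}^ty(t')\,\frac{dt'}{t'} .$$
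Hence $y=0$ by Gronwall's lemma. ∎

We now specify the data and the approximate solution.

**Assumption (H).** *The parameters satisfy*
$$0<\beta<1,\qquad1<\lambda<3/2,\qquad k\ge\lambda+2,\qquad\beta(k+1)\ge\lambda,\tag{3.4}$$
$$(1-\beta)\gamma\ge\max\big(\lambda+\tfrac12-2\beta,\ \lambda-\tfrac12+\beta\big).\tag{3.5}$$
*Moreover $w_+=Fu_+\in H^k$, and $(A_+,\dot A_+)$ satisfies (2.5) (2.6).*

In the notation of III, $\lambda=\lambda_0$, $k=k_+$ and $\gamma=\mu+3/2$, and (3.5) is condition (3.68) there. The assumptions of III consist of (H) and the condition $\beta(\ell+1)<\lambda$ for some $\ell>3/2$. We need the latter only in the Appendix. Averaging the two bounds in (3.5) shows that $\gamma>1$.

Let $Q(s,w)=s\cdot\nabla w+\frac12(\nabla\cdot s)w$. Following III, define successively, with $s_j=\nabla\varphi_j$,
$$\begin{aligned}w_0&=U(t)w_+,&\varphi_0&=\int_t^1t'^{-1}\chi_{t'}B(|w_0|^2)\,dt',\\ w_1&=\int_0^tQ(s_0,w_0)\,dt',\qquad&\varphi_1&=\int_0^t\big\{\tfrac12|s_0|^2-t'^{-1}\chi_{t'}B(2\operatorname{Re}\bar w_0w_1)\big\}\,dt',\\ h&=2t^{-1}\omega^{-2}B_{0S},&w_2&=hw_0,\end{aligned}$$
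and
$$W=w_0+w_1+w_2,\qquad\phi=\varphi_0+\varphi_1,\qquad S=\nabla\phi,\qquad v_a=e^{-i\phi}W.\tag{3.6}$$
We also put $\rho_1=|w_0|^2+2\operatorname{Re}\bar w_0w_1$, so that
$$\partial_t\phi=\tfrac12|s_0|^2-t^{-1}\chi_tB(\rho_1).\tag{3.7}$$

**Lemma 3.2.** *Assume (H). Then $w_0$, $w_1$, $h$ and $e^{-i\phi}$ are admissible, and for $0<t\le1$*
$$[s_0]_{H^k}\lesssim\Lambda,\qquad[w_1]_{H^{k-1}}\lesssim t\Lambda,\qquad[s_1]_{H^{k-1}}\lesssim t\Lambda^2,\tag{3.8}$$
$$\|\rho_1\|_{H^{k-1}}+\|t\partial_t\phi\|_\infty\lesssim1,\qquad[\rho_1-|w_+|^2]_{H^{k-2}}\lesssim t\Lambda,\tag{3.9}$$
$$\|\omega^m(t\partial_t)^jh\|_2\lesssim t^{3/2-m}\qquad(j=0,1,\ \ 1\le m\le3-j),\tag{3.10}$$
$$[\nabla B_{0L}]_2+[h]_2+[t\partial_th]_2\lesssim t^\lambda,\tag{3.11}$$
$$[w_2]_{H^1}\lesssim t^{1/2},\qquad\|W\|_{H^{3/2}}\lesssim1,\qquad\|W\|_{H^2}+\|\partial_tW\|_{H^1}\lesssim t^{-1/2}.\tag{3.12}$$

**Proof.** Note that $k>3$, that $w_0$ is bounded in $H^k$, and that $\partial_tw_0$ is bounded in $H^{k-2}$. By (2.2) and Lemma 2.1 we obtain in turn, integrating in time after each bound,
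$$\|\partial_ts_0\|_{H^k}\lesssim t^{-1},\qquad\|\partial_tw_1\|_{H^{k-1}}\lesssim\Lambda,\qquad\|\partial_ts_1\|_{H^{k-1}}\lesssim\Lambda^2,\qquad\|\partial_t\rho_1\|_{H^{k-2}}\lesssim\Lambda .$$
This proves (3.8). With (2.2), (3.7) and Lemma 2.1, it also proves (3.9).

Since $\gamma>1$, (3.10) follows from (2.7) with $m-2$ in place of $m$.

For (3.11), note that $B_{0L}$ and its time derivatives have Fourier support in $|\xi|\le2t^{-\beta}$, while $B_{0S}$ and its time derivatives have Fourier support in $|\xi|\ge t^{-\beta}$. Let $\gamma'=\min(\gamma,2)$. Then (2.7) with $m=-\gamma$ and $m=-\gamma'$ gives
$$[\nabla B_{0L}]_2\lesssim t^{(1-\beta)\gamma+1/2-\beta},\qquad\|(t\partial_t)^jh\|_2\lesssim t^{(1-\beta)\gamma'+2\beta-1/2}\quad(j\le2).$$
The second exponent is $3/2$ if $\gamma'=2$. In all other cases the exponents are at least $\lambda$ by (3.5).

We now have $[h]_{H^1}\lesssim t^{1/2}$ and $[h]_{H^2}\lesssim t^{-1/2}$. Hence $\|w_2\|_{H^2}\lesssim t^{-1/2}$ and
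$$[w_2]_{H^1}\lesssim[h]_{H^1}\|w_0\|_{H^2}+t\|h\|_{H^2}\|\partial_tw_0\|_{H^1}\lesssim t^{1/2}.$$
Interpolation and (3.8) give the rest of (3.12).

Finally $[h]_\infty\lesssim1$ by (2.1). Also $[w_1]_\infty$, $[e^{-i\phi}]_\infty$, $\|w_0\|_\infty$ and $\|\partial_tw_0\|_3$ are bounded. This proves admissibility. ∎

**Proposition 3.2.** *Assume (H) and define $v_a$ by (3.6). Then for small $\tau$ the equation (1.5) has a unique solution $v$ on $I$ with $v-v_a\in X$. It satisfies $\|v-v_a\|_X\lesssim1$.*

**Proof.** We check the assumptions of Proposition 3.1. By Lemma 3.2, $v_a$ has the required regularity and is admissible, with $[v_a]_3\lesssim[W]_{H^1}\lesssim1$ and $\|\nabla v_a\|_3\lesssim\Lambda$. Moreover
$$[|W|^2]_{H^1}\lesssim\|W\|_\infty\|W\|_{H^1}+t\|W\|_{H^2}\|\partial_tW\|_{H^1}\lesssim1,$$
so that $[P]_\infty\lesssim1$ by Lemmas 2.1 and 2.2.

It remains to estimate $R$. We use the identity
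$$e^{i\phi}\big(i\partial_t+\tfrac12\Delta\big)e^{-i\phi}W=\big(i\partial_t+\tfrac12\Delta\big)W-iQ(\nabla\phi,W)+\big(\partial_t\phi-\tfrac12|\nabla\phi|^2\big)W.\tag{3.13}$$
Insert (3.7) and the relations $(i\partial_t+\frac12\Delta)w_0=0$, $\partial_tw_1=Q(s_0,w_0)$ and $\frac12\Delta h=-t^{-1}B_{0S}$. We find
$$R=e^{-i\phi}R_0+t^{-1}(V_1+V_2)v_a,$$
where
$$\begin{aligned}R_0&=\tfrac12\Delta w_1-iQ(s_0,w_1+w_2)-iQ(s_1,W)\\&\qquad+t^{-1}B_{0S}(w_1+w_2)+i(\partial_th)w_0+\nabla h\cdot\nabla w_0,\\ V_1&=B_{0L}+B(|W|^2-\rho_1)-t\,(s_0+\tfrac12s_1)\cdot s_1,\\ V_2&=(1-\chi_t)B(\rho_1).\end{aligned}$$
Since $[e^{-i\phi}]_\infty+[v_a]_3\lesssim1$, and by (2.3), it suffices to prove
$$[R_0]_2\lesssim t^{\lambda-1},\qquad[V_1]_6\lesssim t^\lambda,\qquad[V_2]_2+t\|V_2\|_6\lesssim t^\lambda .$$
We shall use that $[hz]_2\lesssim t^\lambda$ for every admissible $z$, by (2.3), (3.10) and (3.11). In particular $[w_2]_2\lesssim t^\lambda$.

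*The term $R_0$.* We have $[Q(s,w)]_2\lesssim[s]_{H^2}[w]_{H^1}$. By (3.8) and (3.12), the first three terms of $R_0$ therefore contribute $O(t^{1/2}\Lambda)$. For the other three,
$$[t^{-1}B_{0S}(w_1+w_2)]_2\lesssim t^{-1}\big([B_{0S}]_2[w_1]_\infty+[B_{0S}]_\infty[w_2]_2\big)\lesssim t^{1/2}\Lambda+t^{\lambda-1},$$
$$[(\partial_th)w_0]_2\lesssim[\partial_th]_2+t\|\partial_th\|_6\lesssim t^{\lambda-1}+t^{1/2},$$
$$[\nabla h\cdot\nabla w_0]_2\lesssim[\nabla h]_2\|\nabla w_0\|_\infty+t\|\omega^{7/2-\lambda}h\|_2\|\omega^\lambda\partial_tw_0\|_2\lesssim t^{1/2}+t^{\lambda-1}.$$
The last line uses (2.1) with $a=\lambda-1$, and $k\ge\lambda+2$. Since $\lambda<3/2$, we obtain $[R_0]_2\lesssim t^{\lambda-1}$.

*The term $V_1$.* We have $|W|^2-\rho_1=|w_1|^2+hz$, where $z=\operatorname{Re}\bar w_0(2W-w_2)$ is admissible. Hence
$$[|W|^2-\rho_1]_2\lesssim t^2\Lambda^2+t^\lambda\lesssim t^\lambda .\tag{3.14}$$
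Lemma 2.1, (3.8) and (3.11) now give $[V_1]_6\lesssim t^\lambda+t^2\Lambda^3\lesssim t^\lambda$.

*The term $V_2$.* Only frequencies $|\xi|\ge t^{-\beta}$ contribute. By Lemma 2.1 and (3.9),
$$\begin{aligned}[V_2]_2&\lesssim t^{\beta(k+1)}[\omega^{k+1}B(|w_+|^2)]_2+t^{\beta(k-1)}[\omega^{k-1}B(\rho_1-|w_+|^2)]_2\\&\lesssim t^{\beta(k+1)}+t^{1+\beta(k-1)}\Lambda,\\ t\|V_2\|_6&\lesssim t^{1+\beta(k-1)}\|\omega^kB(\rho_1)\|_2\lesssim t^{1+\beta(k-1)}.\end{aligned}$$
Here $\beta(k+1)\ge\lambda$. Since $k-1\ge(k+1)/2$, also $1+\beta(k-1)\ge1+\lambda/2>\lambda$. ∎

## 4. Wave operators and asymptotics for (u, A)

The asymptotic form of III is
$$u_a(t)=M(t)D(t)e^{i\phi(1/t)}\overline W(1/t),\qquad A_a=A_0+A_1(|u_a|^2).$$
We write $\tilde u(t)=U(-t)u(t)$ and $\tilde u_a(t)=U(-t)u_a(t)$.

**Proposition 4.1.** *Assume (H). Then there are $T\ge1$ and a solution $(u,A)$ of (1.1) (1.2) on $J=[T,\infty)$ such that*
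$$\tilde u\in\mathcal C(J,FH^2)\cap\mathcal C^1(J,L^2),\qquad(A,\partial_tA)\in\mathcal C(J,\dot H^1\oplus L^2),\qquad A-A_a\in\mathcal C(J,H^3),$$
*and such that for all $t\in J$*
$$\|\partial_t^j(\tilde u-\tilde u_a)\|_2\lesssim t^{-\lambda-j}\quad(j=0,1),\qquad\|x^2(\tilde u-\tilde u_a)\|_2\lesssim t^{-\lambda+1},\tag{4.1}$$
$$\|u-u_a\|_r\lesssim t^{-\lambda-\delta(r)/2}\qquad(2\le r\le\infty),\tag{4.2}$$
$$\|A-A_a\|_2\lesssim t^{-\lambda+1/2},\tag{4.3}$$
$$\|\omega^{m+1}(A-A_a)\|_2\lesssim t^{-\lambda-1/2-m/2}\big(1+t^{m/2-3/4}\big)\qquad(0\le m\le2).\tag{4.4}$$
*It is the only solution of (1.1) (1.2) for which $\tilde u$ has this regularity and satisfies (4.1) with some constant. The time $T$ and the constants depend only on the parameters and on the norms in (H).*

The modified wave operator is the map $(u_+,A_+,\dot A_+)\mapsto(u,A)$.

**Proof.** Let $T=1/\tau$, let $u$ and $v$ be related by (1.3), and put $g=v-v_a$. Then $\tilde u(t)=M^*F^*\bar v(1/t)$, and likewise for $\tilde u_a$ and $v_a$. We have
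$$x^2M^*F^*=-M^*F^*\Delta,\qquad i\partial_tM^*F^*=M^*F^*\big(i\partial_t+(2t^2)^{-1}\Delta\big).$$
So the regularity of $\tilde u$ together with (4.1) is equivalent to $g\in X$. Existence, uniqueness and (4.1) thus follow from Proposition 3.2. Since $\|(u-u_a)(t)\|_r=t^{-\delta(r)}\|g(1/t)\|_r$, (4.2) follows from (2.4).

The norm $\||u(t)|^2\|_2\lesssim t^{-3/2}$ is integrable at infinity. Hence (1.2) defines a solution of $\Box A=|u|^2$ with $(A,\partial_tA)\in\mathcal C(J,\dot H^1\oplus L^2)$. With $\rho=|v|^2-|v_a|^2$, scaling gives
$$\|\omega^{m+1}(A-A_a)(t)\|_2=t^{-m-1/2}\|\omega^{m+1}B(\rho)(1/t)\|_2 .\tag{4.5}$$

To estimate $\rho$, we return to $t\in I$. Multiplication by $e^{\pm i\phi}$ is bounded on $X$, because
$$[e^{\pm i\phi}g]_2\lesssim[g]_2,\qquad\|\Delta(e^{\pm i\phi}g)\|_2\lesssim\|\Delta g\|_2+\Lambda^2\|g\|_{H^1}.\tag{4.6}$$
Put $f=e^{i\phi}g\in X$, so that $\rho=\operatorname{Re}\bar f(2W+f)$. By (2.1), (2.2), (2.4) and (3.12),
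$$\|\omega^{-1}\rho\|_2+\|\rho\|_2\lesssim t^\lambda,\qquad\|\rho\|_{H^{3/2}}\lesssim t^{\lambda-3/4},\qquad\|\rho\|_{H^2}\lesssim t^{\lambda-5/4}.\tag{4.7}$$
Interpolation gives $\|\omega^m\rho\|_2\lesssim t^{\lambda-m/2}$ for $0\le m\le3/2$, and $\|\omega^m\rho\|_2\lesssim t^{\lambda+3/4-m}$ for $3/2\le m\le2$. Lemma 2.1 and (4.5) now yield (4.3), (4.4) and the continuity of $A-A_a$ in $H^3$. ∎

**Remark 4.1.** Two points differ from the printed statement of Proposition 4.1 of III.

First, the exponent in (4.2) is the one obtained in the proof there, which is stronger than the one stated.

Second, III asserts that $A\in\mathcal C(J,H^1)\cap\mathcal C^1(J,L^2)$. By the above, this holds for $A-A(T)$. It fails for $A$ itself whenever $u_+\ne0$, because $A$ has a Coulomb tail. Indeed $K(\nu-1)$ is convolution with a positive measure of mass $\nu-1$, carried by the sphere of radius $\nu-1$. Also $|v(t/\nu)|\to|w_+|$ in $L^2$ as $\nu\to\infty$. By (1.4) there are thus $c,r,\nu_0>0$ such that, for $n>\nu_0$,
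$$\int_{|x|\le(r+1)n}B(|v|^2)(t)\,dx\ge c\int_{\nu_0}^n(\nu-1)\,d\nu .$$
The right side grows like $n^2$, whereas an $L^2$ function would give $O(n^{3/2})$. Since $A_0(t)\in L^2$, it follows that $A(t)\notin L^2$.

## Appendix. Amplitude and phase

In III the solution is defined through the auxiliary system
$$\begin{aligned}i\partial_tw+\tfrac12\Delta w&=iQ(s,w)-t^{-1}\big\{(1-\chi_t)(B_0+B(|w|^2))\big\}w,\\ \partial_ts&=s\cdot\nabla s-t^{-1}\nabla\chi_t\big(B_0+B(|w|^2)\big).\end{aligned}\tag{A.1}$$
We recover the existence and uniqueness statement for (A.1) made in Propositions 1.1 and 3.2 of III. In particular, the solution of III is the one found above. Since $|w|=|v|$ is now known, the two equations decouple.

**Proposition A.1.** *Assume (H), $\ell>3/2$ and $\beta(\ell+1)<\lambda$. For small $\tau$, the system (A.1) has a unique solution with $w-W\in X$, $\nabla s\in\mathcal C(I,H^\ell)\cap\mathcal C^1(I,H^{\ell-1})$ and*
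$$\|\partial_t^j(s-S)\|_{H^m}\lesssim t^{\lambda-j-\beta m}\qquad(j=0,1,\ \ 0\le m\le\ell+1-j).\tag{A.2}$$
*Moreover $s=\nabla\varphi$ with $[\varphi-\phi]_6\lesssim t^\lambda$, and $e^{-i\varphi}w$ is the solution $v$ of Proposition 3.2.*

We use the local existence theorem for symmetric hyperbolic systems ([8], with the energy estimates of [9] for noninteger order), in the following form. Let $n>5/2$. Let $S$ and $f$ be real vector fields, continuous and integrable on $I$ with values in $H^{n+1}$ and $H^n$ respectively. Then, after decreasing $\tau$, the problem
$$\partial_t\sigma=(S+\sigma)\cdot\nabla\sigma+\sigma\cdot\nabla S+f,\qquad\sigma(0)=0,\tag{A.3}$$
has a unique solution in $\mathcal C([0,\tau],H^n)\cap\mathcal C^1(I,H^{n-1})$, and $\|\sigma(t)\|_{H^m}\lesssim\int_0^t\|f\|_{H^m}\,dt'$ for $m=0,n$. In our application the singularities at $t=0$ are bounded by integrable powers. The substitution $t=t_1^p$ with $p$ large therefore reduces the problem to one with continuous coefficients.

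**Proof.** *Step 1: the coefficients.* Let $n=\ell+1$ and $\theta=\beta\max(n+2-k,1)$, so that $\beta\le\theta\le\beta n$. We claim that $\theta<1$. If $\beta\le1/3$, this follows from $n<k+1$, which holds because $\beta n<\lambda\le\beta(k+1)$. If $\beta>1/3$, it follows from
$$\beta(n+2-k)\le\beta(n-\lambda)<\lambda(1-\beta)<1.$$
The Fourier transforms of $s_0$ and $\partial_ts_1$ are supported in $|\xi|\le4t^{-\beta}$. Hence (3.8) gives
$$\|s_0\|_{H^n}\lesssim t^{\beta-\theta}\Lambda,\qquad\|s_0\|_{H^{n+1}}\lesssim t^{-\theta}\Lambda,\qquad\|s_1\|_{H^{n+1}}\lesssim t^{1-\theta}\Lambda^2.\tag{A.4}$$

Put $s=S+\sigma$. By (3.7), the second equation of (A.1) with $|w|=|v|$ is (A.3) with $f=\nabla G$, where
$$G=(s_0+\tfrac12s_1)\cdot s_1-t^{-1}\big\{B_{0L}+\chi_tB(|v|^2-\rho_1)\big\}.$$
The first term of $G$ is $O(t\Lambda^3)$ in $H^1$ and $O(t^{1-\theta}\Lambda^3)$ in $H^{n+1}$, by (2.2), (3.8) and (A.4). The expression in braces has Fourier support in $|\xi|\le2t^{-\beta}$. Its gradient is $O(t^\lambda)$ in $L^2$, by (3.11), (3.14), (4.7) and Lemma 2.1. Thus
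$$\|\nabla G\|_{H^m}\lesssim t^{\lambda-1-\beta m}\qquad(0\le m\le n).$$

*Step 2: the phase.* Since $\theta<1$ and $\beta n<\lambda$, the theorem just quoted applies. With interpolation, it gives $\sigma$ satisfying (A.2) for $j=0$.

The curl $\Omega$ of $\sigma$ vanishes at $t=0$ and satisfies $|\partial_t\Omega-s\cdot\nabla\Omega|\lesssim|\nabla s||\Omega|$. Since $\|\nabla s\|_\infty$ is integrable on $I$, the $L^2$ estimate gives $\Omega=0$. Therefore (A.3) reads
$$\partial_t\sigma=\nabla\big\{(S+\tfrac12\sigma)\cdot\sigma+G\big\}.$$
As $\|S+\frac12\sigma\|_{H^n}\lesssim t^{\beta-1}$, (2.2) gives (A.2) for $j=1$. Define, as in III,
$$\psi=\int_0^t\big\{(S+\tfrac12\sigma)\cdot\sigma+G\big\}\,dt',\qquad\varphi=\phi+\psi .$$
The integral converges in $\dot H^1$, with $\nabla\psi=\sigma$ and $[\psi]_6\lesssim t^\lambda$. By (3.7),
$$\partial_t\varphi=\tfrac12|s|^2-t^{-1}\chi_t\big(B_0+B(|v|^2)\big).$$
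By the identity (3.13), the first equation of (A.1) for $w=e^{i\varphi}v$ is then equivalent to (1.5) for $v$.

*Step 3: the amplitude.* We show that multiplication by $e^{\pm i\psi}$ preserves $W+X$, by the computation used for Lemma 4.1 of III. Any $z\in W+X$ is bounded in $L^\infty\cap H^{3/2}$ and satisfies $\|\partial_tz\|_2+\|\Delta z\|_2\lesssim t^{-1/2}$. Also $\|\sigma\|_{H^1}\lesssim t^{\lambda-1}$ and $\|\psi\|_\infty\lesssim t^{\lambda-1/2}$, by (A.2) and (2.1). So $y=(e^{\pm i\psi}-1)z$ satisfies
$$[y]_2\le[\psi]_6\|z\|_3+t\|\psi\|_\infty\|\partial_tz\|_2\lesssim t^\lambda,$$
$$\|\Delta y\|_2\le\big(\|\nabla\cdot\sigma\|_2+\|\sigma\|_4^2\big)\|z\|_\infty+2\|\sigma\|_6\|\nabla z\|_3+\|\psi\|_\infty\|\Delta z\|_2\lesssim t^{\lambda-1}.$$
Thus $y\in X$. Since $e^{i\phi}v\in W+X$ by (4.6), we obtain $w\in W+X$.

*Step 4: uniqueness.* Let $(w',s')$ be another solution in the stated class. Then $s'-S$ solves (A.3) with $|w'|$ in place of $|v|$ in $G$. The arguments of Steps 2 and 3 give a phase $\varphi'$ such that $e^{-i\varphi'}w'$ solves (1.5) and lies in $v_a+X$. By Proposition 3.2 this function is $v$. Hence $|w'|=|v|$, and uniqueness for (A.3) gives $s'=s$. Then $\varphi'=\varphi$ and $w'=w$. ∎
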